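\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\eps}{\varepsilon}

\title{A Constant-Factor Approximation of the Shortest Acute Tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal path or cycle is \emph{acute} if none of its angles exceeds $\frac{\pi}{2}$. Fekete and Woeginger showed that every finite set of points in the plane has an acute spanning path, and Biniaz showed that every set of even size at least 20 has an acute tour. These results leave open whether such a path or tour can also be short. We prove that it can, in the plane and in any fixed dimension. For every set $P$ of $n$ points in $\R^d$, where $n\ge 120(d+2)$ is even, we construct an acute tour whose weight is $O(d)$ times the weight of a minimum spanning tree of $P$, and whose longest edge is $O(d)$ times the longest edge of this tree. For fixed $d$, this gives a constant-factor approximation of the shortest acute tour, which is NP-hard to compute, and of the bottleneck acute tour. For every $n$, we also construct an acute spanning path of weight at most $4d+34$ times that of a minimum spanning tree.

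The result for tours follows from a reordering theorem: any sequence of $n$ points as above can be rearranged into an acute tour in which adjacent points are only $O(d)$ positions apart in the sequence. The linear dependence on $d$ is optimal in all of these statements.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$, $d\ge 2$. A \emph{tour} of $P$ is a cycle of straight edges, possibly self-crossing, that has each point of $P$ as a vertex exactly once. As is customary in this context, we call an angle \emph{acute} if it is at most $\frac{\pi}{2}$, and \emph{obtuse} otherwise. A path or a cycle is acute if every two consecutive edges form an acute angle. The \emph{weight} $\omega(G)$ of a geometric graph $G$ is its total edge length, and its \emph{bottleneck} $\beta(G)$ is the length of its longest edge. We write $\MST(P)$ for a minimum spanning tree of $P$; it minimizes both quantities among the connected graphs over $P$.

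Acute paths and tours were studied by Fekete and Woeginger~\cite{FW97}. They showed that an acute spanning path always exists: it suffices to move, again and again, to the farthest unvisited point. They also conjectured that every planar set of even size at least 8 has an acute tour. (An odd number of collinear points has none.) Dumitrescu, Pach and T\'oth~\cite{DPT12} obtained tours with angles at most $\frac{2\pi}{3}$, and Biniaz~\cite{B22} proved the conjecture for all even $n\ge 20$. Carmi et al.~\cite{CKLR11}, who were interested in networks of directional antennas, gave a second construction of acute paths. The angle $\frac{\pi}{2}$ cannot be replaced by a smaller one, even for paths~\cite{CKLR11,DPT12}.

Once existence is known, one would like to find a short acute path or tour. This is the traveling salesman problem with an angle restriction. The farthest-point rule is of no help here, since on $n$ evenly spaced collinear points it is off by a factor of $\Theta(n)$. To the best of our knowledge, no constant-factor approximation was known for either paths or tours, even in the plane. Nor was it known whether the restriction increases the optimal weight by more than a constant factor.

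We resolve both questions, for paths on any number of points and for tours on an even number. Let $\Pi=(p_1,\ldots,p_n)$ be any spanning path of $P$. Theorem~\ref{thm:path} provides an acute spanning path of weight at most $(2d+17)\,\omega(\Pi)$. Our main result, Theorem~\ref{thm:tour}, provides for even $n\ge 120(d+2)$ an acute tour, each of whose edges joins two points that are $O(d)$ positions apart in $\Pi$. When $\Pi$ is derived from $\MST(P)$, this tour is within a factor of $O(d)$ of $\MST(P)$ in weight and in bottleneck simultaneously. In the other direction, Theorem~\ref{thm:lower} shows that the shortest acute tour may be almost $d+1$ times as long as the shortest tour, and that similar bounds hold for the bottleneck and for paths. The worst-case cost of the angle restriction is therefore $\Theta(d)$. Our constant for tours is large, and we have not tried to optimize it.

The constructions rest on the following ideas. A diameter of a set can be continued, at either end and at an acute angle, to any other point of the set. Moreover, any two points can be joined by an acute path through two or three out of any $d+2$ other points. For paths this is enough: we sweep $\Pi$, keep a small pool of unvisited points, and use the pool to get from one local diameter to the next. A tour is harder, since it must close up just as the pool runs out, and on nearly collinear inputs this is subject to a parity constraint. We show that a large pool has one of two structures. Either it contains many small sets that can be traversed between any two points, and then parity is irrelevant, or almost all of it splits into pairs that behave like nested intervals on a line. In the latter case the parity constraint is explicit, and we satisfy it by always keeping two places at which the current cycle may be cut.

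The closest results on weight concern trees. Aschner and Katz~\cite{AK17} introduced the $\alpha$-MST, a lightest spanning tree in which the edges at each vertex fit in a cone of angle $\alpha$. For $\alpha=\frac{\pi}{2}$ in the plane they obtained a tree of weight at most $16\,\omega(\MST(P))$, and Biniaz, Daliri and Moradpour~\cite{BDM22} lowered the factor to 10. Aschner, Katz and Morgenstern~\cite{AKM13} obtained a constant factor for the bottleneck. These constructions are planar and use vertices of degree greater than two. An acute path is a tree of this kind, so we also get a $(4d+34)$-approximation of the $\frac{\pi}{2}$-MST in $\R^d$; for trees in the plane, the bound of~\cite{BDM22} is better. For the opposite restriction, in which the angles of a tour are bounded from below, Dumitrescu and Jiang~\cite{DJ13} proved that minimizing the weight is NP-hard.

We follow~\cite{AK17} in first computing a light spanning path and then rewiring it locally. Using the edges of a matching as the units to be connected is a technique of Ashur and Katz~\cite{AK20}, although our matchings are chosen differently. Reserving a structure that later takes in the leftover vertices is in the spirit of the absorbing method~\cite{RRS06}.

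\section{Preliminaries}

Throughout the paper, $k=d+2\ge 4$. We begin with three standard facts.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(i)] Three points determine at most one obtuse angle.
\item[(ii)] If $|xv|\ge |xu|$, then $\angle xvu$ is acute.
\item[(iii)] Among any $k$ vectors in $\R^d$, two have a non-negative inner product. Hence, for a point $c$ and $k$ other points, two of the latter, $u$ and $v$, are such that $\angle ucv$ is acute.
\end{enumerate}
\end{observation}

\begin{proof}
The side opposite an obtuse angle is strictly the longest, which gives (i) and (ii). For (iii), suppose that $v_1,\ldots,v_k$ have pairwise negative inner products. The first $d+1$ vectors are dependent, so $w=\sum_{i\in I}\lambda_iv_i=\sum_{j\in J}\lambda_jv_j$ for some positive coefficients and disjoint $I,J\subseteq\{1,\ldots,d+1\}$ with $I\ne\emptyset$. Multiplying the two expressions gives $|w|^2\le 0$, whereas the first expression gives $\langle w,v_k\rangle<0$.
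\end{proof}

\begin{definition}
A \emph{fragment} is an acute path with at least two vertices; in particular, a pair of points is a fragment. An end $q$ of a fragment, with neighbor $p$, \emph{accepts} a point $x$ if $\angle pqx$ is acute. It accepts a set if it accepts each of its points. A fragment accepts a set if both of its ends do.
\end{definition}

For a pair $e$ and a point $x\notin e$, let $e(x)$ be the point of $e$ that is farther from $x$. Ties are broken by a fixed order of $P$. By Observation~\ref{obs:basic}(ii), the end $e(x)$ of $e$ accepts $x$. The same observation justifies the following three operations.

\begin{description}
\item[Farthest-point step~\cite{FW97}.] If an end $q$ accepts a set $R$ of points outside its fragment, extend the fragment to a point $r\in R$ that is farthest from $q$. The new end accepts $R\setminus\{r\}$.
\item[Appending a pair.] If an end $q$ accepts a pair $e$ outside its fragment, extend the fragment to $e(q)$ and then to the other point of $e$. The result is a fragment.
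\item[Greedy matching.] Given a set $V$, repeatedly remove a pair of points at maximum distance. Each removed pair accepts all the points that remain after its removal. Consequently, any of these pairs can be appended to one another, in order of removal, to form a single fragment.
\end{description}

\begin{claim}\label{clm:link}
Let $W$ be a set of at least $k$ points and let $x,y\notin W$ be distinct points. There is an acute path from $x$ to $y$ that has two or three inner vertices, all in $W$.
\end{claim}

\begin{proof}
Let $c$ be a point of $W$ nearest to $y$. Then $\angle csy$ is acute for every $s\in W\setminus\{c\}$. If $\angle xcs$ is acute for some such $s$, take $(x,c,s,y)$. Otherwise, apply Observation~\ref{obs:basic}(iii) to $c$ and the set $(W\setminus\{c\})\cup\{x\}$. The two points $s,s'$ that it provides are different from $x$. Since $\angle xcs$ is obtuse, $\angle xsc$ is acute, and we take $(x,s,c,s',y)$.
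\end{proof}

Claim~\ref{clm:link} gives no control over which points are used, or how many. To close a tour we need one of the following two structures.

\begin{definition}
A set $U$ is a \emph{joint} if, for any two distinct points $x,y\notin U$, there is an acute path from $x$ to $y$ whose set of inner vertices is exactly $U$. A \emph{bundle} is a sequence of disjoint labeled pairs $(a_1,b_1),(a_2,b_2),\ldots$ such that
\begin{enumerate}
\item[(B1)] each pair accepts the points of all later pairs, and
\item[(B2)] the path $(a_i,b_i,a_j,b_j)$ is acute for all $i\ne j$.
\end{enumerate}
\end{definition}

\begin{claim}\label{clm:dichotomy}
In any set $V$ of at least $6k$ points one can find, in polynomial time, either a joint of at most nine points, or a bundle that covers all but at most $4k-2$ points of $V$.
\end{claim}

\begin{proof}
Compute a greedy matching of $V$, stopping when one or two points remain, and let $c$ be a remaining point. For pairs $e=\{u,v\}$ and $f$ of the matching, with $e$ earlier than $f$, call $(e,f)$ a \emph{funnel} if $f(u)=f(v)$. The other point of $f$ is the \emph{tip} of the funnel. Take a maximal family of funnels, no two of which share a pair.

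Suppose first that the family has at least $k$ members. Then two of them, $(e,f)$ and $(e',f')$, have tips $z$ and $z'$ for which $\angle zcz'$ is acute. We show that $e\cup f\cup\{c\}\cup f'\cup e'$ is a joint. Given $x$ and $y$, go from $x$ to $e(x)$, traverse $e$, and append $f$. This acute path ends at $z$, whichever point of $e$ is $e(x)$. In the same way we get an acute path from $y$ through $e'$ and $f'$ to $z'$. Since $f$ and $f'$ accept $c$, the two paths can be joined through $c$.

Suppose now that the family has at most $k-1$ members. Discard their points and the unmatched points, at most $4k-2$ points in all. At least $k+1$ pairs are left. For any two of them, $e$ earlier than $f$, the map $v\mapsto f(v)$ is a bijection from $e$ to $f$. Label the points of each remaining pair $e$ by $a_e$ and $b_e$. Say that $e$ and $f$ \emph{agree} if $f(a_e)=b_f$ and $f(b_e)=a_f$, and that they \emph{disagree} otherwise. Appending $f$ at the two ends of $e$ shows that
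\begin{align*}
&(a_e,b_e,a_f,b_f)\text{ and }(b_e,a_e,b_f,a_f)\text{ are acute, if $e$ and $f$ agree;}\\
&(a_e,b_e,b_f,a_f)\text{ and }(b_e,a_e,a_f,b_f)\text{ are acute, if they disagree.}
\end{align*}
The reversals of these paths are acute as well. Thus an acute path can traverse distinct pairs in any order, starting in either direction. The direction, from $a$ to $b$ or from $b$ to $a$, changes exactly when two consecutive pairs disagree.

If $e$ and $f$ disagree, then $|a_ea_f|\ge|a_eb_f|$ and $|b_eb_f|\ge|b_ea_f|$. One of these inequalities is strict, since two ties would give $f(a_e)=f(b_e)$. Squaring and adding, we get $\langle b_e-a_e,\,b_f-a_f\rangle<0$. So, by Observation~\ref{obs:basic}(iii), among any $k$ pairs two agree.

Choose the labels so that the first remaining pair $e_0$ agrees with all the others. If every two of the others agree, then the pairs form a bundle. If not, then both agreement and disagreement occur among the others, as there are at least $k$ of them. Hence one of them, $g$, agrees with some $h\neq e_0$ and disagrees with some $h'\neq e_0$. The numbers of direction changes along the two orders $(e_0,h,h',g)$ and $(e_0,h',h,g)$ differ by exactly one. Given $x$ and $y$, start both traversals at $e_0(x)$. They end at different points of $g$, so one of them ends at $g(y)$. Adding $x$ at its beginning and $y$ at its end yields an acute path. Therefore $e_0\cup h\cup h'\cup g$ is a joint.
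\end{proof}

Finally, we explain how weights are bounded. Given $\Pi=(p_1,\ldots,p_n)$, an edge $\{p_i,p_l\}$ \emph{passes over} $j$ if $i\le j<l$. By the triangle inequality, if at most $t$ edges of a graph $G$ pass over each $j$, then $\omega(G)\le t\,\omega(\Pi)$. We obtain $\Pi$ by a classical traversal of the cube of a tree; see~\cite{S60}.

\begin{claim}\label{clm:order}
From $\MST(P)$ one can compute, in linear time, a spanning path $\Pi$ with $\omega(\Pi)\le 2\,\omega(\MST(P))$ and $\beta(\Pi)\le 3\,\beta(\MST(P))$.
\end{claim}

\begin{proof}
Root the tree and walk around it in depth-first order, using each edge twice. List each vertex of even depth at its first visit, and each vertex of odd depth at its last visit. A visit to a vertex of odd depth is either its last one, or is followed by the first visit to a child. Since the parity of the depth alternates, the walk makes at most three steps between consecutive listings.
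\end{proof}

\section{Turning an arbitrary path into an acute path}\label{sec:path}

Let $\Pi=(p_1,\ldots,p_n)$ be a spanning path of $P$, $n\ge 2$. We read the points in this order and grow a single fragment at one of its ends, the \emph{active} end. The points that were read but are not yet on the fragment form the \emph{pool}. Between rounds, the active end accepts the pool and, unless all points were read, the pool has at least $k+2$ points.

We start by reading $\min\{n,k+7\}$ points and taking a diameter of them as the fragment. As long as unread points remain, we perform the following round. Let $q$ be the active end and let $S$ be the pool. Read points until the pool has $k+7$ points or the input ends, and let $\{a,b\}$ be a diameter of the enlarged pool. Apply Claim~\ref{clm:link} with $W=S\setminus\{a,b\}$ to get a path from $q$ to $a$. Extend the fragment by this path and then by the edge $\{a,b\}$, so that $b$ becomes active. After the last round, empty the pool by farthest-point steps.

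\medskip\noindent
\textbf{Correctness.}
In each round $|W|\ge k$. The angle at $q$ is acute because $q$ accepts $S$. The pair $\{a,b\}$ accepts the rest of the enlarged pool, so the angle at $a$ is acute and $b$ accepts the new pool. A round takes four or five points out of the pool, so at least $k+2$ remain if the input has not ended. The output is thus an acute spanning path.

Consider the moment just before $p_{j+1}$ is read. No edge built so far passes over $j$. A later edge that passes over $j$ is incident either to the current active end or to one of the at most $k+6$ points currently in the pool. There are at most $2(k+6)+1=2d+17$ such edges.

\medskip\noindent
\textbf{Running time.}
There are $O(n)$ rounds, each involving $O(d)$ points.

\begin{theorem}\label{thm:path}
Given a spanning path $\Pi$ of a set $P$ of $n$ points in $\R^d$, one can compute, in $n\cdot d^{O(1)}$ time, an acute spanning path of $P$ of weight at most $(2d+17)\,\omega(\Pi)$.
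\end{theorem}

Together with Claim~\ref{clm:order}, this gives the following.

\begin{corollary}\label{cor:path}
Every finite set $P\subset\R^d$ has an acute spanning path of weight at most $(4d+34)\,\omega(\MST(P))$, and such a path can be computed in polynomial time.
\end{corollary}

\section{Turning an arbitrary path into an acute tour}\label{sec:tour}

Set $L=120k$, and let $\Pi=(p_1,\ldots,p_n)$ be a spanning path of $P$, where $n\ge L$ is even. Split $\Pi$ into consecutive blocks $B_1,\ldots,B_m$ of $L$ points each, except that $L\le|B_m|<2L$. For $i\le 0$, put $B_i=\emptyset$. The algorithm performs one round per block and maintains an acute cycle $\T$. The following structure marks the place where $\T$ can be reopened.

\begin{definition}
A \emph{handle} for a set $Y$ is an acute path $(v_1,\ldots,v_6)$, disjoint from $Y$, such that each of the pairs $\{v_1,v_2\}$, $\{v_3,v_4\}$ and $\{v_5,v_6\}$ accepts $Y$. The edges $\{v_2,v_3\}$ and $\{v_4,v_5\}$ are its \emph{seams}.
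\end{definition}

If an acute cycle contains a handle for $Y$, then deleting one or both seams leaves one or two fragments that accept $Y$. At the beginning of round $i$, we have a cycle $\T$ and a pool $Y$ with the following properties. Initially, $\T$ is empty and $Y=B_1$.
\begin{enumerate}
\item[(I1)] $\T$ is acute and has an even number of vertices. Its vertex set and $Y$ partition $B_1\cup\cdots\cup B_i$.
\item[(I2)] $Y\subseteq B_{i-1}\cup B_i$, and $Y$ contains all but at most 12 points of $B_i$.
\item[(I3)] If $i>1$, then $\T$ contains a handle $H_0$ for $Y$, whose vertices lie in $B_{i-2}\cup B_{i-1}\cup B_i$.
\end{enumerate}
A round has three phases. The first selects the points to be added to $\T$, the second examines their structure, and the third builds the new cycle.

\subsection{Phase I}

Assume that $i<m$. Compute the first six pairs of a greedy matching of $Y\cup B_{i+1}$, and append them in two groups of three. We get two paths $H_1$ and $H_2$, each of which is a handle for the remaining points of $Y\cup B_{i+1}$. Let $Z$ consist of the remaining points of $Y$; if their number is odd, leave out the one that comes last in $\Pi$. By (I2), the point left out belongs to $B_i$. The pool of the next round is
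\[
Y'=(Y\cup B_{i+1})\setminus(Z\cup H_1\cup H_2).
\]
If $i=m$, put $Z=Y$. This set has even size, by (I1) and since $n$ is even.

In both cases $Z\subseteq Y$, the size of $Z$ is even, and $|Z|\ge L-25\ge 110k$. The goal of the round is an acute cycle on the vertices of $\T$, $Z$, $H_1$ and $H_2$ that contains $H_1$ or $H_2$ as a subpath. In what follows, everything concerning $\T$ and $H_0$ is omitted when $i=1$, and everything concerning $H_1$ and $H_2$ is omitted when $i=m$.

\subsection{Phase II}

Compute the first $2k$ pairs of a greedy matching of $Z$. We call them the \emph{long pairs}, and we denote the rest of $Z$ by $Z'$. Every long pair accepts $Z'$. Apply Claim~\ref{clm:dichotomy} to $Z'$. If it returns a joint, set the joint aside and apply the claim to the rest, and so on. Stop when $k$ disjoint joints have been found, or when a bundle is returned. The claim is always applicable, since $|Z|-4k-9(k-1)\ge 6k$.

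If the phase ends with a bundle, let $E_0$ be the set of points of $Z$ that are not in the bundle. Then $|E_0|$ is even and
\[
|E_0|\le 4k+9(k-1)+(4k-2)=17k-11,
\]
so the bundle has at least $46k$ pairs.

\subsection{Phase III}

We repeatedly \emph{absorb} a point $x$, as follows. Suppose that we have $k$ ends that accept $x$ and belong to $k$ disjoint fragments. By Observation~\ref{obs:basic}(iii), two of these ends, $u$ and $v$, are such that $\angle uxv$ is acute. Adding the edges $\{u,x\}$ and $\{x,v\}$ merges their fragments and $x$ into one fragment.

\medskip\noindent
\textbf{Phase II found $k$ joints.}
Let $R$ be the set of points of $Z'$ outside the joints; clearly $|R|\ge k$. Starting at an end of the first long pair, perform farthest-point steps in $R$ until exactly $k$ points of $R$ are unvisited. Apply Claim~\ref{clm:link} to these $k$ points, to connect the current end to an end of the second long pair. Both of these ends accept the $k$ points, so we obtain a fragment, whose first and last edges are the two long pairs. The number $s$ of points of $R$ that are still unvisited is $k-3$ or $k-2$.

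Delete one seam of $H_0$ from $\T$. Counting the resulting path, $H_1$, $H_2$, and the fragment just built, we have $r$ fragments, where $1\le r\le 4$. Put $g=k+s-r$, and note that $1\le g\le 2k-3$. Divide the other $2k-2$ long pairs into $g$ non-empty groups, and append the pairs of each group to one another in order of removal. We now have exactly $k+s$ disjoint fragments, each of which accepts all unvisited points of $Z'$.

Absorb the $s$ unvisited points of $R$ one after the other. This leaves exactly $k$ fragments, which still accept the points of the joints. Arrange them cyclically, and connect each fragment to the next one through a separate joint. The result is an acute cycle on the required vertices, and it contains both $H_1$ and $H_2$.

\medskip\noindent
\textbf{Phase II found a bundle.}
In this case we work with fragments whose first and last edges are pairs of the bundle. Each end of such a fragment is an $a$-end or a $b$-end, according to its label. By (B2), a $b$-end can be connected directly to an $a$-end of any other fragment. We therefore aim to cancel the \emph{imbalance}
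\[
\Delta=\tfrac12\bigl(\text{number of $a$-ends}-\text{number of $b$-ends}\bigr).
\]
Every pair of the bundle that has not been used counts as a fragment, and contributes 0 to $\Delta$. We proceed in four steps.

\smallskip\noindent
\emph{Step 1: Attaching the cycle and the handles.}
There are four \emph{items}: the two seams of $H_0$, and the two paths $H_1$ and $H_2$. Assign to each endpoint $q$ of an item its own pair $e_q$ from among the first eight pairs of the bundle. The \emph{type} of $q$ is the label, $a$ or $b$, of the point of $e_q$ other than $e_q(q)$. It is the label of the end that would result from appending $e_q$ at $q$. The \emph{charge} of an item is $1$ if both its endpoints have type $a$, it is $-1$ if both have type $b$, and it is $0$ otherwise.

If some seam has charge 0, select one such seam; otherwise, select both seams. Select one or both of $H_1,H_2$ by the same rule. Delete the selected seams from $\T$, and append $e_q$ at each endpoint $q$ of a selected item. This is possible, since each such $q$ is now an end that accepts $Z$. If one of $H_1,H_2$ was not selected, discard its edges. Let $E$ be $E_0$ together with the six points of the discarded handle, if there is one.

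The points that are not on any fragment are now exactly those of $E$. Their number is even and at most $17k-5$. The imbalance is the sum of the selected charges, so it is even and $|\Delta|\le 4$.

\smallskip\noindent
\emph{Step 2: Absorbing $E$.}
In this step we use neither the first eight nor the last $9k$ pairs of the bundle, so at least $37k-8$ pairs are available. For each $x\in E$, take $2k-1$ available pairs that are still unused. Each such pair $e$ has an end that accepts $x$, namely $e(x)$, and $k$ of these ends have the same label. Absorb $x$ with these $k$ ends. This uses up two pairs and changes $\Delta$ by $1$ or $-1$.

At least $37k-8-2(17k-5)=3k+2$ available pairs stay unused, so the step can be completed. Since $|E|$ is even, $\Delta$ is again even at its end, and $|\Delta|\le|E|+4<18k$.

\smallskip\noindent
\emph{Step 3: Cancelling the imbalance.}
Let $D$ be the current value of $|\Delta|$. Break the last $D/2$ pairs of the bundle, which are unused, into $D$ single points. By (B1), every end of every fragment accepts these points. There are at least $|E|+3k+2$ fragments, namely those created in Step~2 and the available pairs that it did not use. Since $D\le|E|+4$, at least $3k-2\ge 2k$ fragments remain throughout $D$ further absorptions.

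As long as $\Delta>0$, more than half of the fragments have an $a$-end. We can thus absorb one of the single points with $k$ such ends, which decreases $\Delta$ by 1. If $\Delta<0$, we use $b$-ends instead. After $D$ absorptions no single point is left and $\Delta=0$.

\smallskip\noindent
\emph{Step 4: Closing the cycle.}
There are now as many fragments with two $a$-ends as with two $b$-ends. List these alternately, beginning with one of the former kind. Then list the other fragments, each directed from its $a$-end to its $b$-end. Connect the fragments cyclically in this order. Each connecting edge joins an $a$-end and a $b$-end of different fragments, and so of different pairs. By (B2), the cycle is acute. It visits the required vertices and contains each selected path among $H_1,H_2$.

\subsection{Correctness}

Let the cycle built in Phase~III be the new $\T$. Assume that $i<m$, and let $Y'$ be the new pool. The cycle has gained $|Z|+12$ vertices, so (I1) is maintained. The set $Y'$ consists of at most one point of $B_i$ and all but at most 12 points of $B_{i+1}$, which is (I2). The cycle contains $H_1$ or $H_2$, and both are handles for $Y'$ with vertices in $B_{i-1}\cup B_i\cup B_{i+1}$, which is (I3). In round $m$ the whole pool is added, so the final cycle is an acute tour of $P$.

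Every edge created in round $i$ has both endpoints in $Z\cup H_0\cup H_1\cup H_2$, and hence in $B_{i-2}\cup\cdots\cup B_{\min\{i+1,m\}}$. These blocks consist of fewer than $5L$ consecutive points of $\Pi$. Thus the indices of any two adjacent points of the tour differ by less than $5L$, and $\beta(\T)\le 5L\,\beta(\Pi)$. Moreover, an edge that passes over $j$ has an endpoint $p_l$ with $j-5L<l\le j$. At most $10L$ edges have such an endpoint, so $\omega(\T)\le 10L\,\omega(\Pi)$.

\medskip\noindent
\textbf{Running time.}
A round examines $O(d)$ points, and it touches the old cycle only at $H_0$. We store the cycle as an undirected graph, so a round takes $d^{O(1)}$ time.

We have proved our main theorem.

\begin{theorem}\label{thm:tour}
Let $\Pi=(p_1,\ldots,p_n)$ be a spanning path of a set $P\subset\R^d$, where $n\ge 120(d+2)$ is even. One can compute, in $n\cdot d^{O(1)}$ time, an acute tour $\T$ of $P$ in which every edge $\{p_i,p_j\}$ satisfies $|i-j|<600(d+2)$. In particular, $\omega(\T)\le 1200(d+2)\,\omega(\Pi)$ and $\beta(\T)\le 600(d+2)\,\beta(\Pi)$.
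\end{theorem}

\begin{corollary}\label{cor:tour}
Every set $P\subset\R^d$ of even size $n\ge120(d+2)$ has an acute tour $\T$ with
\[
\omega(\T)=O(d)\cdot\omega(\MST(P))\qquad\text{and}\qquad\beta(\T)=O(d)\cdot\beta(\MST(P)).
\]
For fixed $d$ and sets of even size, the shortest acute tour and the bottleneck acute tour can be approximated within a constant factor in polynomial time, and in $O(n\log n)$ time in the plane.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tour} to the path of Claim~\ref{clm:order}. The running time is dominated by the computation of $\MST(P)$. For fixed $d$, a set of fewer than $120(d+2)$ points is handled by exhaustive search, which also detects whether an acute tour exists.
\end{proof}

\section{Lower bounds}

We first verify that the exact problem is hard.

\begin{claim}
Computing a shortest acute tour of a planar set of even size is NP-hard.
\end{claim}

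\begin{proof}
It is NP-complete to decide whether a set of $m$ points of $\mathbb{Z}^2$ has a tour with edges of length 1 only~\cite{IPS82}. We may assume that $m$ is even, since the grid is bipartite. Put $\eps=1/(100m)$, and replace each point $z$ by the triangle $z+\eps\{(0,0),(3,1),(1,3)\}$, all of whose angles are acute. The distance between two new points differs from the distance between their grid points by at most $\sqrt{10}\,\eps$. If there is no tour with unit edges, then every tour of the grid points has weight at least $m-1+\sqrt2$. Every tour of the $3m$ new points then has weight greater than $m+0.3$.

Suppose that there is a tour with unit edges. Visit the triangles in its order. Let $v$ and $v'$ be the unit vectors from a grid point to its predecessor and to its successor. We traverse its triangle in an order $(w_1,w_2,w_3)$ with $\langle v,w_2-w_1\rangle\ge\eps$ and $\langle v',w_2-w_3\rangle\ge\eps$. To get such an order, let $w_1$ minimize $\langle v,\cdot\rangle$, and let $w_3$ minimize $\langle v',\cdot\rangle$ among the other two vertices. Any point $x$ of the preceding triangle satisfies $\langle x-w_1,w_2-w_1\rangle\ge\eps-10\eps^2>0$. So the angle at $w_1$ is acute, and likewise at $w_3$. We obtain an acute tour of weight at most $m+0.1$.
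\end{proof}

Next, we show that the factor $d$ cannot be avoided. A subset $X=\{x_0,\ldots,x_r\}$ of $P$ is a \emph{trap} if $\angle x_jx_iy$ is obtuse whenever $i<j$ and $y\in P\setminus\{x_0,\ldots,x_i,x_j\}$.

\begin{claim}\label{clm:trap}
Let $X$ be a trap. An acute tour of $P$, or an acute spanning path of $P$ with no end in $X$, has $2|X|$ edges between $X$ and $P\setminus X$.
\end{claim}

\begin{proof}
It suffices to show that no edge joins two points of $X$. Otherwise, choose such an edge $\{x_i,x_j\}$, $i<j$, with $i$ minimal. The other neighbor $y$ of $x_i$ is not among $x_0,\ldots,x_i,x_j$, so the angle at $x_i$ is obtuse.
\end{proof}

To build a trap at a point $o$, take unit vectors $u_1,\ldots,u_r$ with pairwise negative inner products, and put
\[
x_0=o,\qquad x_j=o+\delta^{\,r+1-j}u_j\quad(1\le j\le r).
\]
As $\delta\to0$, the direction of $x_j-x_i$ tends to $u_j$, for all $i<j$. Suppose that every other point of $P$ tends to a point $y$ with $\langle y-o,u_j\rangle<0$ for all $j$. Then $X$ is a trap for all sufficiently small $\delta>0$.

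\medskip\noindent
\textbf{Tours.}
Let $u_1,\ldots,u_d,w$ be the unit vectors from the center of a regular simplex to its vertices. Take the trap of $d+1$ points defined by $u_1,\ldots,u_d$, and place the other $n-d-1$ points on the ray from $o$ in direction $w$. By Claim~\ref{clm:trap}, an acute tour has $2(d+1)$ edges between the trap and the ray, and these reach at least $d+1$ different points of the ray. In particular, for $n=2d$ there is no acute tour.

Now let $n\ge 2d+2$. If the points of the ray are at distances between $1$ and $1+\delta$ from $o$, then every acute tour has weight at least $2(d+1)(1-\delta)$, while the weight of the shortest tour tends to 2. If they are at distances $1,2,3,\ldots$, then every acute tour has an edge of length at least $d+1-\delta$, while $\beta(\MST(P))\le1$.

\medskip\noindent
\textbf{Paths.}
Take an equilateral triangle of side 1. At a corner $o$, let $w$ be the unit vector along the inner bisector. The vector $w$ and the orthogonal complement of the plane of the triangle span a space of dimension $d-1$. In this space, complete $w$ to the vertices $w,u_1,\ldots,u_{d-1}$ of a regular simplex centered at the origin. For each of the other two corners $y$, we have $\langle y-o,u_j\rangle=\langle y-o,w\rangle\langle w,u_j\rangle<0$. We can therefore replace the three corners by three traps of $d$ points each. For any acute spanning path, one of the traps contains neither of its ends, so its weight is at least $2d(1-2\delta)$. The weight of the minimum spanning tree tends to 2.

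These examples give the following theorem, which shows that Corollaries~\ref{cor:path} and~\ref{cor:tour} are optimal up to absolute constants as bounds in terms of $\MST(P)$.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $\eps>0$ and $n\ge 2d+2$. In $\R^d$ there exist
\begin{enumerate}
\item[(i)] a set of $n$ points on which every acute tour has weight at least $d+1-\eps$ times that of the shortest tour;
\item[(ii)] a set $P$ of $n$ points on which every acute tour has bottleneck at least $(d+1-\eps)\,\beta(\MST(P))$;
\item[(iii)] a set of $2d$ points that has no acute tour; and
\item[(iv)] a set $P$ of $3d$ points on which every acute spanning path has weight at least $(d-\eps)\,\omega(\MST(P))$.
\end{enumerate}
\end{theorem}

\end{document}
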